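# Non-perturbative Finite Temperature Renormalization of the $(\phi^4)_4$-Model at Zero Momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-momentum mass and coupling of the lattice $(\phi^4)_4$-model are studied at finite temperature without truncating the theory. Resummed perturbation theory is proved to be asymptotic to every order, with remainder bounds free of quadratic divergences, for cutoffs up to $Te^{\epsilon/\lambda}$. The critical temperature is determined together with its logarithmic shift from the one-loop value. In this range the high temperature coupling does not decrease as the one-loop temperature renormalization group predicts.

## 1 Introduction

The theory of cosmological phase transitions starts from the restoration of symmetry by a thermal mass [1]. In the $(\phi^4)_4$-model one loop gives

$$M^2(T)\simeq-m^2+\frac{\lambda T^2}{24},\qquad T_c^2\simeq\frac{24m^2}{\lambda}.\tag{1}$$

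Higher loops bring powers of $\lambda T/M$. To handle them, Elmfors [2] renormalized at zero momentum and integrated the temperature renormalization group equations of Ref. [3] at one loop. He found a shift of $T_c$. At high temperature his equations are

$$\frac{dM}{dT}=\frac{\lambda T}{24M},\qquad \frac{d\lambda}{dT}=-\frac{3\lambda^2}{16\pi M},\tag{2}$$

and they give

$$M(T)\simeq\frac{4\pi T}{9\ln(T/T_0)},\qquad\lambda(T)\simeq\frac{128\pi^2}{27\ln^2(T/T_0)}.\tag{3}$$

Higher loops are known to matter in this flow [4], and dimensional reduction [5] does not reproduce Eq. (3). That method has given the screening mass to order $\lambda^{5/2}$ [6], the effective mass parameter to three loops [7], and $T_c$ to next-to-leading order [8]. None of these calculations bounds the omitted terms, and the adequacy of thermal perturbation theory has recently been questioned on the basis of lattice data [9].

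Much less has been proved. The series is renormalizable order by order [10], and the symmetry is restored at temperatures of the order of the cutoff $\Lambda$ [11]. The constructive renormalization group treats $T=0$ [12]. Skeleton inequalities show that perturbation theory is asymptotic below four dimensions [13]. In four dimensions their remainders are proportional to $\Lambda^2$, whereas the thermal effect is only $\lambda T^2$.

In this paper we cancel the $\Lambda^2$ terms exactly, by comparing the hot and the cold theory at equal renormalized mass. This gives error bounds at every order whenever $\lambda\ln(\Lambda/T)$ is below a fixed constant. One consequence is that the true critical line obeys

$$m^2=\frac{\lambda T_c^2}{24}\left[1-\frac{\lambda}{8\pi^2}\ln\frac{\Lambda}{\lambda^2T_c}+O\Big(\lambda+\lambda^2\ln^2\frac{\Lambda}{T_c}+\frac{T_c^2}{\Lambda^2}\Big)\right],\tag{4}$$

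where $m^2$ is the bare distance from the zero temperature critical point. The coefficients are those of formal perturbation theory. The new result is the control of the remainders. To our knowledge even Eq. (1) had not been proved for $T\ll\Lambda$.

We use the random-walk representation [14] and a version of the lace expansion of Brydges, Helmuth and Holmes [15], who treat $d>4$. The closest precedent for our comparison is the work of Liu, Panis and Slade [16]. They unwrap the Ising model from a torus and bound the difference of two-point functions at equal bare parameters.

Section 2 states the result, sections 3 and 4 prove it, and section 5 applies it.

## 2 Renormalization at finite temperature

We set the lattice spacing $1/\Lambda$ to one and take

$$S=\sum_{\langle xy\rangle}\frac12(\phi_x-\phi_y)^2+\sum_x\Big(\frac\nu2\phi_x^2+\frac\lambda{4!}\phi_x^4\Big)\tag{5}$$

on $\mathbb Z_L\times\mathbb Z^3$, with $\lambda>0$, $L\ge4$ even and $T=1/L$. The value $T=0$ means $\mathbb Z^4$. The infinite volume is reached with zero boundary conditions.

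Let $G$ be the two-point function and $u_4$ the connected four-point function. The renormalization conditions are those of Ref. [2] in the symmetric phase, with the field left unrescaled:

$$M^{-2}=\sum_xG(x),\qquad\lambda(T,M)=-M^8\sum_{x,y,z}u_4(0,x,y,z).\tag{6}$$

Let $\nu_c(T)$ be the infimum of those $\nu$ for which the first sum is finite. Above $\nu_c(T)$ the function $G$ decays exponentially, and $M$ increases continuously from $0$ to $\infty$ [17]. We write $\nu(T,M)$ for the inverse function. The point $\nu_c$ is also where spontaneous magnetization sets in [18], a fact used only for interpretation.

Put $C_{T,M}=(-\nabla^2+M^2)^{-1}$. At fixed $T$ and $M>0$, ordinary lattice perturbation theory gives the asymptotic series

$$\nu(T,M)\sim M^2+\sum_{k\ge1}\lambda^ka_k(T,M),\qquad\lambda(T,M)\sim\sum_{k\ge1}\lambda^kd_k(T,M).\tag{7}$$

The graphs have propagator $C=C_{T,M}$, and every self-energy insertion is subtracted at zero momentum. This is the resummed series. It begins with

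$$a_1=-\tfrac12C(0),\qquad a_2=\tfrac16\sum_xC^3,\qquad d_1=1,\qquad d_2=-\tfrac32\sum_xC^2.\tag{8}$$

The issue is uniformity in $T$ and $M$. Define

$$l=\ln\frac4T,\qquad b=\ln\frac4M+\frac TM.\tag{9}$$

**Theorem.** *There are absolute constants $\epsilon>0$ and $K_n$ such that, for $\lambda l\le\epsilon$, $0<M\le1$ and every $n\ge1$,*

$$\nu(T,M)-\nu_c(0)=M^2+\sum_{k=1}^n\lambda^k\big[a_k(T,M)-a_k(0,0^+)\big]+R_n,\tag{10}$$

$$|R_n|\le K_n\lambda^{n+1}\big[M^2l^{n+1}+T^2l^n+T^2h_n\big],\tag{11}$$

*where $h_1=\ln(2+T/M)$ and $h_n=(T/M)^{n-1}$ for $n\ge2$. Moreover,*

$$\Big|\lambda(T,M)-\sum_{k=1}^n\lambda^kd_k(T,M)\Big|\le K_n\lambda(\lambda b)^n.\tag{12}$$

For example, fix $0<\kappa<1$ and suppose $l\le\lambda^{\kappa-1}$ and $M\ge\lambda^{1-\kappa}T$. Then the error bound gains a factor $\lambda^\kappa$ at each order.

Below, $K$, $\lesssim$ and $O(\cdot)$ involve constants independent of $\lambda$, $T$, $M$ and of all lattice points. They may depend on the order $n$.

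**Correlation inequalities.** For a finitely supported $t\ge0$, let $\langle\cdot\rangle_t$ be the model with $\nu$ replaced by $\nu+\lambda t_z/3$ at each site $z$. Let $G_t$ be its two-point function, and put

$$U_t(x,z,y)=\tfrac12\langle\phi_x\phi_y;\phi_z^2\rangle_t=-\frac3\lambda\frac{\partial G_t(x,y)}{\partial t_z}.$$

The Griffiths and Lebowitz inequalities [17] give $u_4\le0$ and

$$0\le G_t(x,y)\le G(x-y),\qquad0\le U_t(x,z,y)\le G(x-z)G(z-y).\tag{13}$$

The Aizenman–Graham inequality [19] reads

$$-u_4(x,y,x',y')\le\lambda\sum_zU_0(x,z,y)\,G(z-x')\,G(z-y').\tag{14}$$

In its Ising form the right side is $\sum_{u,v}\tanh J_{uv}\langle\sigma_x\sigma_y;\sigma_u\sigma_v\rangle\langle\sigma_v\sigma_{x'}\rangle\langle\sigma_v\sigma_{y'}\rangle$, plus two products of three two-point functions. One passes to Eq. (14) with the Griffiths–Simon blocks $\phi=\alpha\sum_{i\le N}\sigma_i$, where $\alpha^4N^3=2/\lambda$. Only the bonds $J\simeq1/N$ inside a block survive as $N\to\infty$.

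Equations (13) and (14) imply $0\le\lambda(T,M)\le\lambda$. We also have

$$\frac{\partial M^2}{\partial\nu}=M^4\sum_{z,y}U_0(0,z,y),\qquad U_0(0,z,y)=G(z)G(z-y)+\tfrac12u_4(0,y,z,z).\tag{15}$$

The infrared bound [20] says $\hat G(p)\le1/\hat p^2$, where $\hat p^2$ is the symbol of $-\nabla^2$. Together with $\hat G\le M^{-2}$ it gives $\hat G\le2\hat C$. Inserting Eq. (14) in Eq. (15) therefore yields, for all $\lambda$ and $M\le1$,

$$1\le\frac{\partial\nu}{\partial M^2}\le1+\frac\lambda2\sum_xG^2\le1+K\lambda b.\tag{16}$$

**Random walks.** Let $\gamma$ be a continuous-time walk that jumps to each neighbour at rate one. Let $\ell_z$ be the total time it spends at $z$, and $\ell(s)$ these local times up to time $s$. The symbol $\int_{x\to y}$ denotes the expectation over walks from $x$ that end at $y$, integrated over their duration $\tau$. Define

$$w_t(\gamma)=\exp\Big[-\int_0^\tau v_{\gamma(s)}\big(t+\ell(s)\big)\,ds\Big],\qquad v_z(t)=\nu+\frac\lambda3t_z+\frac\lambda6G_t(z,z).\tag{17}$$

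We call $t$ the *history* of the walk. In a finite box, let $Z_t$ be the partition function with $\phi_z^2/2$ shifted by $t_z$ in the potential. Then $v_z=-\partial\ln Z_t/\partial t_z$, so $w_t=Z_{t+\ell}/Z_t$. The representation of Ref. [14] is thus

$$\langle\phi_x\phi_yF(\phi^2/2)\rangle_t=\int_{x\to y}w_t\,\langle F(\phi^2/2+\ell)\rangle_{t+\ell},\tag{18}$$

$$\langle\phi_{x_1}\phi_{x_2}\phi_{x_3}\phi_{x_4}\rangle=\sum_{i=2}^4\int_{x_1\to x_i}w_0\,G_\ell(x_j,x_k),\tag{19}$$

where $x_j,x_k$ are the two remaining points. By the Markov property, a factor $\ell_z$ *cuts* a walk at $z$:

$$\int_{x\to y}w_t\,\ell_zF(\ell)=\int_{x\to z}w_t(\gamma)\int_{z\to y}w_{t+\ell}(\gamma')\,F(\ell+\ell').\tag{20}$$

These identities pass to infinite volume for $\nu>\nu_c$ and the polynomial $F$ that we need. Indeed, the weight of each walk converges and is at most $e^{|\nu|\tau}$. Equations (13) and (20) bound every moment of $\tau$ uniformly in the box.

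Finally, any two rates $v,v'$ along a walk satisfy

$$e^{-\int_0^\tau v}-e^{-\int_0^\tau v'}=-\int_0^\tau ds\;e^{-\int_0^sv}\,[v(s)-v'(s)]\,e^{-\int_s^\tau v'}.\tag{21}$$

## 3 The model at fixed temperature

In this section $T\ge0$, $M\le\sqrt2$ and $\lambda b\le\epsilon_1$, where $\epsilon_1$ is a small absolute constant.

**Power counting.** Let $|x|$ be the distance from the origin, $r=1+|x|$ and $e=(L,0,0,0)$. All propagators will be compared with

$$g_T(x)=\Big(\frac1{r^2}+\frac Tr\Big)(1+M|x|)^{-3}.\tag{22}$$

Direct summation gives

$$\sum_xg_T\lesssim M^{-2},\qquad\sum_xg_T^2\lesssim b,\qquad\sum_ng_0(x+ne)\lesssim g_T(x),\qquad\sum_{n\ne0}g_0(ne)\lesssim T^2.\tag{23}$$

Let each of $g,g'$ be either $g_0$ or $g_T$. These functions decrease with $|x|$, and grow by at most a factor 32 when $|x|$ is halved. Hence $g(x)g(y)\le32\,g(x+y)[g(x)+g(y)]$. With Eq. (23) and the Schwarz inequality, this gives

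$$\begin{aligned}\sum_zg(x-z)g(z-y)\,g'(x'-z)&\lesssim b\,g(x-y),\\ \sum_zg(x-z)g(z-y)\,g'(x'-z)g'(z-y')&\lesssim b\,g(x-y)\,g'(x'-y').\end{aligned}\tag{24}$$

Here $z$ runs over $\mathbb Z^4$ if $g_0$ occurs. The second line says that joining two lines at a new vertex costs a factor $b$. We call this operation a *pinch*.

We also need the effect of a mass subtraction. Write $g=g_T$. If $f$ is even, $|f|\le g^3$ and $\hat f=\sum_xf$, then

$$\big|C*(f-\hat f\delta)\big|*g\lesssim b^2g.\tag{25}$$

To prove this, put $p=r^{-2}+T/r$. The standard heat kernel estimates, summed over images, bound the $k$-th differences of $C$ by $Kr^{-k}p\,e^{-cM|x|}$ for $k\le2$. Now split $\sum_yf(y)[C(x-y)-C(x)]$ into two regions.

For $|y|\le|x|/2$, evenness turns the bracket into a second difference. Since

$$\sum_{|y|\le r}|y|^2g(y)^3\lesssim\ln(4/M)+T^2r^2,$$

this region contributes at most $K[\ln(4/M)+Tr]\,p^2e^{-cM|x|/2}\lesssim bg^2$.

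For $|y|>|x|/2$ we have $g(y)\lesssim g(x)$. The two terms are then bounded by $Kg(x)^2\sum_y g(y)^2$ and $Kg(x)^2\sum_y g(y)g(x-y)$, both $\lesssim bg^2$. Finally, $g^2*g\lesssim bg$ by Eq. (24), which proves Eq. (25).

**Networks.** A *network* is an ordered finite list of walks $\gamma_i:x_i\to y_i$ with histories $t_i=\sum_{j<i}s_{ij}\ell_j$, where $0\le s_{ij}\le1$. Its value is $\mathcal N=\int\prod_iw_{t_i}(\gamma_i)$. Integrating the walks from last to first and using Eq. (13), we get

$$0\le\mathcal N\le\prod_iG(x_i-y_i).\tag{26}$$

A cut turns a network into another network.

We allow *cold* walks, belonging to the model $(0,M)$, and *hot* walks, belonging to the model $(T,M)$, in the same network. A cold walk has only cold walks in its history. The local time of a cold walk enters a hot history after periodization.

Fix $K_0$ so that $C\le K_0g$, and also $C_{T,1}\le K_0g$ when $1\le M\le\sqrt2$. Suppose for the moment that $G\le3K_0g$.

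Equation (18) with $F=\phi_z^2/2$ gives

$$U_t(x,z,y)=\int_{x\to y}w_t\Big[\ell_z-\frac\lambda6\sum_u\ell_u\int_0^1ds\,U_{t+s\ell}(z,u,z)\Big].\tag{27}$$

Iterate this equation and cut the walks. Then $U_t$ becomes a series of networks, summed over vertices and averaged over the parameters $s$. The $j$-th term has a chain of $j$ bubbles between the line and the point $z$. By Eq. (24) it is $\lesssim(K\lambda b)^jg(x-z)g(z-y)$. By Eq. (13) the remainder obeys the same bound, so the series converges.

A history can be removed with

$$G_t(x,y)=G(x-y)-\frac\lambda3\sum_zt_z\int_0^1ds\,U_{st}(x,z,y).\tag{28}$$

Apply this to the last walk of a network that has a non-zero history. The factor $t_z$ cuts an earlier walk at $z$, so the correction is a pinch of two different lines. Treat the remaining walks in the same way, from last to first. We obtain

$$\mathcal N=\prod_iG(x_i-y_i)+\sum_{j\ge1}\lambda^j\mathcal N^{(j)},\qquad|\mathcal N^{(j)}|\lesssim(Kb)^j\prod_ig(x_i-y_i).\tag{29}$$

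Each $\mathcal N^{(j)}$ is a finite combination of networks with $j$ pinches, summed over the new vertices and averaged over $s$. The constants depend on the number of walks.

**The self-energy.** The equation of motion and Eq. (19) give

$$(-\nabla^2+\nu)G(x)+\frac\lambda2\int_{0\to0}w_0\,G_\ell(0,x)=\delta_{0x}.$$

Equation (21), applied to $w_t$ and $w_0$, gives

$$G_t(y,x)=G(y-x)-\sum_z\int_{y\to z}w_t\,[v_z(t+\ell)-v_z(\ell)]\,G_\ell(z,x).$$

Insert the second identity repeatedly in the first. The result is $(-\nabla^2+\nu+\frac\lambda2G(0))G+\Pi*G=\delta$, where $\Pi=\sum_{N\ge1}(-1)^N\Pi_N$ and

$$\Pi_N(z_N)=\frac\lambda2\sum_{z_1,\dots,z_{N-1}}\int_{0\to0}w_0(\gamma_0)\prod_{j=1}^N\int_{z_{j-1}\to z_j}w_{\ell_{j-1}}(\gamma_j)\big[v_{z_j}(\ell_{j-1}+\ell_j)-v_{z_j}(\ell_j)\big],\tag{30}$$

with $z_0=0$. The square bracket equals

$$\frac\lambda3\sum_u\ell_{j-1,u}\Big[\delta_{uz_j}-\frac\lambda6\int_0^1ds\,U_{\ell_j+s\ell_{j-1}}(z_j,u,z_j)\Big].$$

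Thus $\Pi$ is a series of networks.

To bound it, note that the $U$ term, summed over $u$ with Eq. (24), costs $K\lambda b$ relative to the bound on the $\delta$ term. In the $\delta$ terms, $\gamma_{j-1}$ passes through $z_j$. For $N=1$ this gives the three lines of the sunset graph.

For $N\ge2$, the four lines at $z_1$ lead to $0$, $0$, $z_2$ and $z_3$, with $z_3$ read as $z_2$ if $N=2$. Summing over $z_1$ with Eq. (24) replaces them by lines from $0$ to $z_2$ and from $0$ to $z_3$. This is the graph of order $N-1$, times $Kb$. Hence

$$|\Pi_N|\lesssim\lambda^2(K\lambda b)^{N-1}g^3.\tag{31}$$

The remainder of the iteration is bounded by the same graphs convolved with $G$, and so tends to zero.

The function $\Pi$ is even because $G$ is. Summing the equation of motion over $x$ gives $M^2=\nu+\frac\lambda2G(0)+\hat\Pi$. Therefore

$$G=C-C*(\Pi-\hat\Pi\delta)*G.\tag{32}$$

We can now remove the assumption on $G$. By Eqs. (25), (31) and (32), the bound $G\le3K_0g$ implies $G\le(K_0+K\epsilon_1^2)g\le2K_0g$.

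At $\nu=1$ the Griffiths inequality gives $G\le C_{T,1}$. There $1\le M^2\le1+\lambda/2\le2$, by the equation of motion and $u_4\le0$. So $G\le K_0g$ at $\nu=1$.

The quantity $\sup_xG/g$ is continuous in $\nu$, by exponential decay, and $b$ increases as $\nu$ is lowered. Hence $G\le2K_0g$ persists as long as $\lambda b\le\epsilon_1$. The same holds for the cold model, whose $b$ is smaller.

**All orders.** We say that $F$ has an *expansion of size $X$* if there are $\lambda$-independent coefficients $F_k$ such that, for all $n\ge0$,

$$|F_k|\le K_kXb^k,\qquad\Big|F-\sum_{k<n}\lambda^kF_k\Big|\le K_nX(\lambda b)^n.\tag{33}$$

Sizes add under sums and multiply under products. A quantity of size 1 with $F_0=1$ may be inverted. Our infinite series cause no difficulty: at a given order only finitely many terms need expanding, and the tail is geometric.

We claim that *every network has an expansion of size $\prod_ig(x_i-y_i)$*. The proof is by induction on $n$ in Eq. (33). The case $n=0$ is Eq. (26).

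Assume the claim to order $n$ for all networks. By Eq. (30) and the estimates leading to Eq. (31), $\Pi/\lambda^2$ then has an expansion of size $g^3$ to order $n$. Its coefficients may be taken even.

Iterate Eq. (32). By Eq. (25) each insertion costs $(\lambda b)^2$, so $G$ has an expansion of size $g$ to order $n+2$.

In Eq. (29), every term other than $\prod G$ carries an explicit factor $\lambda$. It therefore needs the claim only to order $n$, and Eq. (24) sums its new vertices. This gives order $n+1$ and completes the induction.

Equations (19) and (28) express the coupling as

$$\lambda(T,M)=\lambda M^8\sum_{x,y,z,u}\int_{0\to x}w_0\,\ell_u\int_0^1ds\,U_{s\ell}(y,u,z).\tag{34}$$

By Eqs. (15), (23), (27) and (34), *both $\lambda(T,M)/\lambda$ and $\partial\nu/\partial M^2$ have expansions of size 1*, with leading coefficient 1.

For these two quantities the restriction $\lambda b\le\epsilon_1$ can be dropped when $n\ge1$ and $M\le1$. If $\lambda b>\epsilon_1$, the remainder bound follows at once from Eq. (16), from $0\le\lambda(T,M)\le\lambda$, and from the bounds on the coefficients.

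Asymptotic series are unique, so the coefficients are those of Eq. (7). This proves Eq. (12).

## 4 The change of temperature

We now compare the hot and cold models at the same $\lambda$ and $M$, at first with $\lambda b\le\epsilon_1$. Put

$$\Delta=\nu(T,M)-\nu(0,M).$$

Superscripts $T$ and $0$ distinguish the two models. Lift all hot walks to $\mathbb Z^4$. The rates then differ by

$$q_y(t)=v^T_y(t)-v_y^0(t)=\Delta+\frac\lambda3\sum_{n\ne0}t_{y+ne}+\frac\lambda6\big[G_t^T(y,y)-G_t^0(y,y)\big].\tag{35}$$

Apply Eq. (21) with the cold rate first, and sum over the walks ending at any image of $x$. This gives

$$\sum_nG_t^0(y,x+ne)-G_t^T(y,x)=\sum_{z\in\mathbb Z^4}\int_{y\to z}w_t^0\;q_z(t+\ell)\,G^T_{t+\ell}(z,x).\tag{36}$$

The right side converges absolutely, since $q$ grows at most linearly with the duration of the walk.

We use Eq. (36) twice. First set $x=y$ and substitute in Eq. (35). This gives a closed linear equation for $q$:

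$$q=\Delta+Q-\mathcal Kq,\tag{37}$$

where

$$Q_y(t)=\sum_{n\ne0}\Big[\frac\lambda3t_{y+ne}+\frac\lambda6G^0_t(y,y+ne)\Big],$$

$$(\mathcal Kf)_y(t)=\frac\lambda6\sum_z\int_{y\to z}w^0_t\,f_z(t+\ell)\,G^T_{t+\ell}(z,y).$$

Next set $t=0$ and $y=0$, and sum over $x$. The left side of Eq. (36) vanishes because the two masses are equal. Thus

$$\mathcal Eq=0,\qquad\mathcal Ef=M^4\sum_{z,x}\int_{0\to z}w_0^0\,f_z(\ell)\,G_\ell^T(z,x).\tag{38}$$

Equations (37) and (38) are exact. Every term of the source $Q$ winds around the thermal circle, which is why the vacuum mass divergence has disappeared.

The operators $\mathcal E$ and $\mathcal K$ preserve positivity. We claim that

$$\mathcal E\mathcal K^k1\lesssim(K\lambda b)^k,\qquad\mathcal E\mathcal K^kQ\lesssim(k+1)\,\lambda T^2(K\lambda b)^k.\tag{39}$$

In $\mathcal E\mathcal K^k$ there are cold walks $\gamma_0:0\to z_0$ and $\gamma_j:z_{j-1}\to z_j$ for $1\le j\le k$. A hot line leads from each $z_j$ back to $z_{j-1}$, and one more leads from $z_0$ to $x$. Each step of $\mathcal K$ is bounded by the kernel $\rho=K\lambda g_0g_T$ on $\mathbb Z^4$. By Eqs. (23) and (24),

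$$\sum_z\rho\lesssim\lambda b,\qquad\rho*g_0\lesssim\lambda b\,g_0.$$

This proves the first bound. It also handles the second term of $Q$, which is $\lesssim\lambda T^2$ by Eq. (23).

In the first term of $Q$ the history is $\ell_0+\dots+\ell_k$. Take the summand $\ell_j$, which cuts $\gamma_j$ at $z_k+ne$, and put $d=z_k-z_j$. The later steps give $\rho^{*(k-j)}(d)$, and the second piece of $\gamma_j$ gives $g_0(d+ne)$.

At fixed $d$ and $n$, the sum over $z_j$ involves only the first piece of $\gamma_j$ and its hot line. For $j\ge1$ it costs $K\lambda b$, as does each earlier step of $\mathcal K$. The sums belonging to $\mathcal E$ cost a constant, also when $j=0$. What remains is

$$\lambda\sum_{n\ne0}\big(\rho^{*(k-j)}*g_0\big)(ne)\lesssim\lambda(K\lambda b)^{k-j}\,T^2.$$

Summing over $j$ proves Eq. (39).

By Eq. (35), $|q|\le\text{const}+Q$. Hence $\mathcal E\mathcal K^kq\to0$, and iterating Eq. (37) inside Eq. (38) gives

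$$\Delta=-\frac{\sum_{k\ge0}(-1)^k\,\mathcal E\mathcal K^kQ}{\sum_{k\ge0}(-1)^k\,\mathcal E\mathcal K^k1}.\tag{40}$$

Every term is a sum of networks, with the cold walks listed first. The proof of Eq. (39) used only the majorants $g$, so it also sums the expansions of these networks. The denominator has size 1 and leading coefficient 1. It follows that *$\Delta/\lambda$ has an expansion of size $T^2$*.

At lowest order Eq. (40) reduces to $-(\frac\lambda3+\frac\lambda6)\sum_{n\ne0}C_{0,M}(ne)$, in agreement with Eq. (8).

**Completion of the proof.** Take $\epsilon\le\epsilon_1/3$ and $M_1=T/l$.

For $M\ge M_1$ we have $b\le3l$. The remainder in $\Delta$ after order $\lambda^n$ is therefore $O(\lambda^{n+1}T^2l^n)$.

For $M<M_1$, start from $\Delta(M_1)$ and integrate the expansions of $\partial\nu/\partial M^2$ for both models down to $M$. On this interval $b(M')\le3T/M'$, so the additional remainder is

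$$\lesssim\lambda^{n+1}\int_M^{M_1}\Big(\frac T{M'}\Big)^{n+1}M'\,dM'\lesssim\lambda^{n+1}T^2h_n.$$

It remains to add $\nu(0,M)-\nu_c(0)$, which is the integral of the cold $\partial\nu/\partial M^2$ from zero to $M^2$. The coefficients of this derivative are bounded by powers of $\ln(4/M)$, so the limits $a_k(0,0^+)$ exist. The remainder is

$$\lesssim\lambda^{n+1}M^2\ln^{n+1}\frac4M\lesssim\lambda^{n+1}\big(M^2l^{n+1}+T^2\big).$$

Uniqueness of asymptotic series again identifies the coefficients. Adding the three remainders proves Eqs. (10) and (11), and with them the theorem.

## 5 The critical temperature and the high temperature limit

We first evaluate the free sums for $M\le T$. Separating the zero Matsubara mode gives

$$\sum_xC_{T,M}^2=\frac T{8\pi M}+O(l).\tag{41}$$

At $M=0$, sum the asymptotic form $C_{0,0}(x)=1/(4\pi^2|x|^2)+O(|x|^{-4})$ over images. Then integrate Eq. (41) in $M^2$. This gives

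$$C_{T,M}(0)-C_{0,0}(0)=\frac{T^2}{12}-\frac{TM}{4\pi}+O(M^2l+T^4).\tag{42}$$

For $M\le T/l$ the sunset is

$$\sum_xC_{T,M}^3-\sum_xC_{0,0}^3=\frac{T^2}{32\pi^2}\ln\frac1T+\frac{T^2}{16\pi^2}\ln\frac TM+O(T^2).\tag{43}$$

The first logarithm comes from $|x|\le L/2$. In that region

$$C_{T,M}-C_{0,0}=\frac{T^2}{12}+O(T^3r+TM+M^2l),\qquad\sum C_{0,0}^2=\frac{\ln L}{8\pi^2}+O(1).$$

The second comes from spatial distances $L\le R\le1/M$, where

$$C_{T,M}=T\Big[\frac1{4\pi R}+O\Big(M+\frac1{R^3}+\frac{e^{-cTR}}R\Big)\Big].$$

The error terms and all other regions contribute $O(T^2)$.

**The critical line.** Use the theorem with $n=2$ and $M=\lambda T$. Then $R_2=O(\lambda^2T^2+\lambda^3T^2l^2)$.

The non-perturbative interval $0<M<\lambda T$ is controlled by Eq. (16), which gives

$$0\le\nu(T,\lambda T)-\nu_c(T)\lesssim\lambda^2T^2.$$

Inserting Eqs. (8), (42) and (43), we find

$$\nu_c(0)-\nu_c(T)=\frac{\lambda T^2}{24}\Big[1-\frac\lambda{8\pi^2}\ln\frac1{\lambda^2T}+O(\lambda+\lambda^2l^2+T^2)\Big].\tag{44}$$

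With $m^2=\nu_c(0)-\nu$, this is Eq. (4).

The cutoff logarithm can be absorbed into zero temperature parameters. For a reference mass $\mu$ with $\lambda T\le\mu\le1$, put

$$\lambda_R=\lambda(0,\mu),\qquad m_R^2=m^2\,\frac{\partial M^2}{\partial\nu}\Big|_{(0,\mu)}.$$

We have $\sum C_{0,\mu}^2=\ln(1/\mu)/8\pi^2+O(1)$. The expansions of section 3 then turn Eq. (44) into

$$T_c^2=\frac{24m_R^2}{\lambda_R}\Big[1+\frac{\lambda_R}{8\pi^2}\ln\frac\mu{\lambda_R^2T_c}+O(\lambda+\lambda^2l^2+T_c^2)\Big].\tag{45}$$

For small $\lambda$ with $\lambda l^2\le1$ and $T_c^2\le\lambda$, the logarithm dominates the error. The critical temperature then lies strictly above its one-loop value.

**High temperature.** For $M\le T$ the case $n=1$ of the theorem is a gap equation with a controlled error:

$$M^2=-m^2+\frac{\lambda T^2}{24}-\frac{\lambda TM}{8\pi}+O\Big(\lambda M^2l+\lambda^2T^2\ln\frac4M+\lambda T^4\Big).\tag{46}$$

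Let $|m^2|\le\lambda^2T^2$, and let $\eta=\lambda\ln(1/\lambda T)+T^2$ be small. Since $\nu(T,M)$ increases with $M$, Eq. (46) determines the mass. Equations (12) and (41) then give the coupling:

$$M^2(T)=\frac{\lambda T^2}{24}\Big[1-\frac{\sqrt{6\lambda}}{4\pi}+O(\eta)\Big],\qquad\lambda(T)=\lambda\Big[1-\frac{3\sqrt{6\lambda}}{8\pi}+O(\eta)\Big].\tag{47}$$

This excludes the flow (2). Take $m=0$, and start that flow at $T_0$ from the true values $M_0$ and $\lambda_0$. By Eq. (47) they satisfy $M_0^2\le\lambda_0T_0^2/12$. Along the flow the coupling decreases, so $M^2\le\lambda_0T^2/12$ at all later $T$. The second equation in (2) then gives

$$\frac{\lambda_0}{\lambda(T)}\ge1+\frac{3\sqrt{3\lambda_0}}{8\pi}\ln\frac T{T_0}.$$

Choose $\ln(1/T_0)\simeq\lambda^{-3/4}$ and $T\simeq\lambda$. As $\lambda\to0$, the flow makes this ratio diverge at least like $\lambda^{-1/4}$. By Eq. (47) the true ratio is $1+O(\lambda^{1/4})$. The decrease in Eq. (3) is therefore an artefact of the one-loop truncation.

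## 6 Conclusions

The exact relation (40) replaces the one-loop running of the mass with temperature. With it, every order of the resummed series for the zero-momentum mass and coupling has a proved remainder bound, including orders whose coefficients have not yet been evaluated. The admissible cutoffs are exponentially large in $1/\lambda$, like the Landau scale, although the constant in the exponent is smaller.

The critical line is fixed up to relative errors $O(\lambda+\lambda^2l^2+T^2)$. The transition on it is continuous, as found at one loop in Ref. [2]. This last fact needs no new estimate: the infrared bound excludes long-range order at $\nu_c(T)$, and Theorem 1.1 of Ref. [21] then gives a unique Gibbs state.

Several questions remain open. We have not determined the coefficient of the $O(\lambda)$ term in Eq. (44), for which dimensional reduction uses Monte Carlo input [8]. Nor have we treated the critical exponents, the mass in the broken phase, or the range $\lambda l>\epsilon$. The constants $\epsilon$ and $K_n$ have not been evaluated, so the theorem makes no claim about the couplings of order one simulated in Ref. [9]. The $(\phi^3)_6$-model of Ref. [2] has no stable Gibbs measure and lies outside the method.
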